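\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathbf X}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Escape rates for nonuniformly hyperbolic systems]{Escape rates and limiting distributions for H\'enon maps and other nonuniformly hyperbolic systems}
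\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a hole into an arbitrary mixing system that has a Young tower with exponential tails. The tower need not be adapted to the hole. If the hole is small and there is little mass near its boundary, we prove that the escape rate exists, that positive Lipschitz densities converge exponentially fast to a common conditionally invariant measure, and that a variational principle holds with a unique maximiser. For surface diffeomorphisms we verify the boundary condition for piecewise smooth holes in every position. The results cover the SRB measures of the Benedicks--Carleson H\'enon attractors, and the measure of maximal entropy of every topologically mixing $C^\infty$ surface diffeomorphism with positive entropy.
\end{abstract}

\maketitle

\section{Introduction}

An open dynamical system is obtained from a closed one by choosing a subset of the phase space, the hole, and discarding each orbit when it first lands there. Such systems model leakage, transient chaos and metastability; see \cite{DY06} for a survey.

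Let $f:M\to M$ preserve a probability measure $\mu$, let $H\subset M$ be the hole, and let $M^n=\bigcap_{i=0}^n f^{-i}(M\sm H)$. Three questions organise the subject \cite{DY06,DWY12}. The first is whether $\mu(M^n)$ decays at a definite exponential rate. The second is whether the distribution of the surviving mass,
\begin{equation}\label{eq:surviving}
 f^n_*(\psi\mu|_{M^n})\Big/\int_{M^n}\psi\,d\mu ,
\end{equation}
converges to a limit that does not depend on the initial density $\psi$. The third is whether the escape rate obeys a variational principle. When $\mu$ is an SRB measure, the expected answer to the third goes back to \cite{KG85,ER85}: the rate should be the sum of the positive Lyapunov exponents, minus the entropy, of a distinguished invariant measure on the survivor set.

Positive answers are known for expanding maps \cite{PY79,LM03}, Anosov diffeomorphisms \cite{CMT98}, certain holes in dispersing billiards \cite{DWY10,DWY12}, and interval maps with critical points \cite{BDM10,DT21}. The main method for nonuniformly hyperbolic systems needs a Young tower that \emph{respects the hole}, meaning that the hole lifts to a union of Markov partition elements. The general theorems of Demers, Wright and Young \cite{DWY12} assume such a tower, and also a spectral gap for its punctured transfer operator. A tower for the closed system does not usually respect a given hole, so the construction has to be repeated for each class of maps and holes (see \cite{DW12}). For multimodal maps, Demers and Todd \cite{DT21} did this with Hofbauer extensions and removed all conditions on the position of the hole. The H\'enon family was named as a target of the programme in \cite{DWY10}. To our knowledge that case has remained open.

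In this paper we show that no adapted tower is needed. If the \emph{closed} system has a Young tower with exponential tails, then all three questions have positive answers for each sufficiently small hole such that the $r$-neighbourhood of its boundary has measure $O(r^\alpha)$ (Theorems~\ref{thm:main} and~\ref{thm:var}). On intervals and on surfaces we show that this condition holds for piecewise smooth holes wherever they lie (Theorem~\ref{thm:place}). For a Benedicks--Carleson H\'enon attractor, for example, we treat every convex hole of small measure, even if it contains critical points or its boundary is tangent to stable or unstable manifolds (Corollary~\ref{cor:henon}). For the measure of maximal entropy of a smooth surface diffeomorphism no hyperbolicity has to be assumed beyond positive entropy (Corollary~\ref{cor:mme}).

The proof uses no punctured transfer operator. We write the orbit as a function of independent random variables, so that whether it is in the hole at time $i$ is decided, up to an exponentially small error in $L^1$, by the variables with indices near $i$. A random rounding turns these small errors into rare events. An inclusion--exclusion identity then gives a renewal equation for survival probabilities, with exponentially small coefficients. The outcome is one estimate (Proposition~\ref{prop:core}): changes made to the open system at two distant times affect the survival probability almost multiplicatively. The limit theorems and the variational principle follow from it.

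Several ingredients are borrowed. The regeneration construction is that of Comets, Fern\'andez and Ferrari \cite{CFF02}. Young towers were represented by independent variables in \cite{Ko18,CDKM20}, in order to prove invariance principles. The idea of basing a convergent expansion on a coding by independent variables comes from statistical mechanics, where Ott \cite{Ott20} used it to prove analyticity of the pressure (see also \cite{DL26}). Those papers perturb by local functions that are uniformly small, whereas the indicator of a hole depends on infinitely many variables and is small only in $L^1$.

Section~\ref{sec:setup} contains the definitions and Section~\ref{sec:results} the results. We construct the independent variables in Section~\ref{sec:coding} and prove the main estimate in Section~\ref{sec:core}. Sections~\ref{sec:limits} and~\ref{sec:var} deduce the limit theorems and the variational principle. Section~\ref{sec:geom} treats the placement of the hole and surfaces.

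\section{Setup}\label{sec:setup}

\subsection{Dynamics}

Throughout, $(M,d)$ is a separable metric space of diameter at most $1$, $f:M\to M$ is Borel, and $\mu$ is a \emph{mixing} $f$-invariant Borel probability measure. The Lipschitz norm of a function is its supremum norm plus its Lipschitz constant. We write $\nu(\psi)=\int\psi\,d\nu$, and $S_n\psi$ for Birkhoff sums. The letters $C,c$ denote positive constants that may change from line to line.

Let $A$ be a finite or countable alphabet with at least two letters, and let $p$ be a probability measure on $\Sigma=A^{\Z}$ invariant under the shift $\sigma$. For a word $w$, $[w]$ is the cylinder on which $w$ starts at position $0$. The past and future of $x\in\Sigma$ are $x^-=(x_i)_{i<0}$ and $x^+=(x_i)_{i\ge0}$. Let $R:A\to\{1,2,\dots\}$, extended additively to words. The tower is $\Delta=\{(x,\ell):0\le\ell<R(x_0)\}$, with
\[
T(x,\ell)=(x,\ell+1)\ \text{ if }\ell+1<R(x_0),\qquad T(x,\ell)=(\sigma x,0)\ \text{ otherwise}.
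\]
We put $R(x,\ell)=R(x_0)$ and let $\mu_\Delta$ be the normalised product of $p$ and counting measure. Given $\beta\in(0,1)$, the distance between $(x,\ell)$ and $(x',\ell')$ is $\beta^{\min\{|i|:x_i\ne x_i'\}}$ if $\ell=\ell'$, and $1$ otherwise. Then $T$ is a homeomorphism of the Polish space $\Delta$.

\begin{definition}
The system $(f,\mu)$ has an \emph{exponential tower} if these objects and a constant $C_0\ge1$ can be chosen so that the following hold.
\begin{itemize}
\item[(Y1)] Cylinders have positive measure and, for all words $u,v,w$ (with $v$ possibly empty),
\[
\Big|\log\frac{p[uvw]\,p[v]}{p[uv]\,p[vw]}\Big|\le C_0\beta^{|v|}.
\]
\item[(Y2)] $p(R(x_0)>n)\le C_0\beta^n$ for all $n\ge0$.
\item[(Y3)] There is a $C_0$-Lipschitz map $\pi:\Delta\to M$ with $\pi\circ T=f\circ\pi$ and $\pi_*\mu_\Delta=\mu$.
\end{itemize}
\end{definition}

Condition (Y1) is the bounded distortion property of the invariant measure of a full-branch Gibbs--Markov map. Thus the natural extension of a tower with exponential tails in the sense of Young \cite{Yo98}, expanding or hyperbolic, is an exponential tower. Examples include dispersing billiards \cite{Yo98,Ch99}, H\'enon maps \cite{BY00}, topological Collet--Eckmann rational maps \cite{PR07}, and the equilibrium states considered in \cite{DT21}. We do not assume that $\gcd R=1$.

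By (Y1), the limit $p(w|x^-)=\lim_k p[x_{-k}\dots x_{-1}w]/p[x_{-k}\dots x_{-1}]$ exists for every past and is a version of the conditional law of the future. It satisfies
\begin{equation}\label{eq:cond}
\Big|\log p(w|x^-)-\log\frac{p[x_{-k}\dots x_{-1}w]}{p[x_{-k}\dots x_{-1}]}\Big|\le C_0\beta^k,\qquad k\ge0 .
\end{equation}
The same holds with past and future exchanged. We write $\pi_0(x)=\pi(x,0)$, and we identify a function $\psi$ on $M$ with its lift $\psi\circ\pi$.

For $y=(x,\ell)$ and $k\ge0$, let $\K_k(y,\cdot)$ be the law of the point obtained by keeping $\ell$ and $(x_i)_{i\le k}$ and drawing the later letters from their conditional law. We call a measure on $M$ \emph{$u$-absolutely continuous} if it is absolutely continuous with respect to some average of the measures $\pi_*\K_0(y,\cdot)$. For Young's SRB measures, each $\pi_*\K_0(y,\cdot)$ has a density on an unstable disc. For expanding towers, where $\pi$ does not depend on $x^-$, a $u$-absolutely continuous measure is absolutely continuous with respect to $\mu$.

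\subsection{Pressure and free energy}

For real Lipschitz functions $\psi$ on $M$ and $f$-invariant probability measures $\nu$, define the pressure and the free energy relative to $\mu$ by
\[
P(\psi)=\limsup_{n\to\infty}\frac1n\log\int e^{S_n\psi}\,d\mu,\qquad F(\nu)=\inf_\psi\big(P(\psi)-\nu(\psi)\big).
\]
Neither refers to the tower. For a Gibbs measure $\mu$ of a uniformly hyperbolic map, with normalised potential $\vf$, one has $F(\nu)=h_\nu(f)+\nu(\vf)$.

On $\Delta$, let $\cP$ be the generating partition according to the value of $(x_0,\ell)$, and let $I(y)=-\log\mu_\Delta(\cP(y))$. The tower potential is given by $\Phi(x,0)=\log p(x_0|x^-)$ and $\Phi(x,\ell)=0$ for $\ell>0$.

\subsection{Surface diffeomorphisms}\label{ssec:surf}

We call $(f,\mu)$ a \emph{surface system} if $f$ is a $C^\infty$ diffeomorphism of a closed connected Riemannian surface, $\mu$ is mixing with positive entropy, and one of the following holds.
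\begin{itemize}
\item[(SRB)] $\mu$ is the SRB measure given by a horseshoe $\Lambda$ satisfying (P1)--(P5) of \cite{Yo98}, with exponential return times. We put $\vf=-\log\|Df|_{E^u}\|$.
\item[(MME)] $\mu$ is a measure of maximal entropy. We put $\vf=-\htop(f)$.
\end{itemize}
By Ruelle's inequality, an ergodic measure $\nu$ of positive entropy has one negative exponent and one positive exponent $\lambda^u(\nu)$. In case (SRB), $\nu(\vf)=-\lambda^u(\nu)$.

A surface system has an exponential tower with three further properties.
\begin{itemize}
\item[(S1)] There is $\theta_0>0$ with the following property. If $y^-=x^-$, $z^+=x^+$, and $\pi_0y,\pi_0z$ lie in $B(\pi_0x,\theta_0)\sm\{\pi_0x\}$, then the sine of the angle between the minimising geodesics from $\pi_0x$ to these two points is at least $\theta_0$.
\item[(S2)] $h_{\hat\nu}(T)=h_{\pi_*\hat\nu}(f)$ for every $T$-invariant probability measure $\hat\nu$ with $\hat\nu(I)<\infty$.
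\item[(S3)] With $n=R(x_0\dots x_{k-1})$, the number $p[x_0\dots x_{k-1}]$ is uniformly comparable to $e^{-n\htop(f)}$ in case (MME), and to $\|Df^n|_{T_{\pi_0x}\gamma^u}\|^{-1}$ in case (SRB). Here $\gamma^u$ is the unstable disc of $\Lambda$ through $\pi_0x$.
\end{itemize}
We recall where these come from.

In case (SRB) the letters are the pairwise disjoint $s$-subsets $\Lambda_i$ of $\Lambda$. Sequences with a common past project into one unstable disc, and sequences with a common future into one stable disc. The discs form two compact families of $C^1$ curves meeting at angles bounded away from zero, which gives (S1). The distortion axioms give (S3). Since $f$ is invertible and the $\Lambda_i$ are disjoint, $\pi y$ and $\cP(y)$ determine $\cP(T^ny)$ for all $n\ge0$. As $H_{\hat\nu}(\cP)\le\hat\nu(I)<\infty$, the entropy of $T$ relative to $f$ is zero, and the Abramov--Rokhlin formula gives (S2).

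In case (MME) we use the theorem of Buzzi, Crovisier and Sarig \cite[Theorem A and Sections 9--10]{BCS25}. It states that $\mu$ is the image of the measure of maximal entropy of an irreducible, strongly positively recurrent Markov shift, under a H\"older semiconjugacy that preserves the entropy of every invariant measure. Take as letters the first return loops at one vertex, with $R$ their length. Then $p$ is Bernoulli with $p[a]=e^{-R(a)\htop(f)}$, and strong positive recurrence is (Y2). This gives (Y1)--(Y3), (S2) and (S3). The shift is a component of the one constructed in \cite{Sa13,BO18}. In a Pesin chart attached to the chosen vertex, sequences with a common past project into one $u$-admissible curve, and sequences with a common future into one $s$-admissible curve \cite[Sections 4 and 12]{Sa13}. These curves are graphs of small slope over the two axes of the chart, which gives (S1).

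\subsection{Holes}

For a Borel set $H\subset M$ let $\rho_H(x)=\max\{d(x,H),d(x,M\sm H)\}$, where $d(x,\emptyset)=1$. This function is $1$-Lipschitz. On a connected Riemannian manifold it is the distance to $\partial H$.

\begin{definition}
Let $\alpha\in(0,1]$ and $K\ge1$. The hole $H$ is \emph{$(\alpha,K)$-regular} if $\mu(\rho_H\le r)\le Kr^\alpha$ for all $r>0$.
\end{definition}

The \emph{escape rate} is $-\lim_n\frac1n\log\mu(M^n)$, if the limit exists. A probability measure $\mu'$ is \emph{conditionally invariant with eigenvalue $\lambda$} if $f_*(\mu'|_{M^1})=\lambda\mu'$.

\section{Results}\label{sec:results}

\subsection{Small regular holes}

\begin{theorem}\label{thm:main}
Suppose that $(f,\mu)$ has an exponential tower, and fix $\alpha\in(0,1]$ and $K\ge1$. There are $\delta,\kappa,C>0$ and $\vartheta\in(0,1)$ with the following property. For each $(\alpha,K)$-regular hole $H$ with $\mu(H)\le\delta$ there exist $\lambda_H\in(0,1]$, $c_H\in[C^{-1},C]$ and Borel probability measures $e_H,\mu_H,\nu_H$ such that the following hold for all $\psi,\psi'$ of Lipschitz norm at most $1$.
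\begin{itemize}
\item[(a)] For all $n\ge0$,
\[
\Big|\lambda_H^{-n}\int_{M^n}\psi\cdot\psi'\circ f^n\,d\mu-c_H\,e_H(\psi)\,\mu_H(\psi')\Big|\le C\vartheta^n .
\]
In particular the escape rate exists and equals $-\log\lambda_H$. It is positive if $\mu(H)>0$.
\item[(b)] The measure $\mu_H$ is conditionally invariant with eigenvalue $\lambda_H$, and is $u$-absolutely continuous. If $\psi\ge0$ and $e_H(\psi)>0$, then the measures \eqref{eq:surviving} converge to $\mu_H$, exponentially fast on Lipschitz functions.
\item[(c)] The measure $\nu_H$ is $f$-invariant, $\nu_H(H)=0$, and for $0\le i\le n$,
\begin{gather*}
\big|\mu(\psi\circ f^i\mid M^n)-\nu_H(\psi)\big|\le C(\vartheta^i+\vartheta^{n-i}),\\
\big|\nu_H(\psi\cdot\psi'\circ f^n)-\nu_H(\psi)\nu_H(\psi')\big|\le C\vartheta^n .
\end{gather*}
\item[(d)] If $H'$ is another such hole, then
\[
|\lambda_H-\lambda_{H'}|+|\mu_H(\psi)-\mu_{H'}(\psi)|+|\nu_H(\psi)-\nu_{H'}(\psi)|\le C\mu(H\triangle H')^\kappa .
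\]
This includes $H'=\emptyset$, for which $\lambda_{H'}=1$ and $\mu_{H'}=\nu_{H'}=\mu$.
\end{itemize}
\end{theorem}

By approximation the estimates extend to H\"older functions, with worse exponents.

\begin{theorem}\label{thm:var}
Let $H$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] We have $\log\lambda_H=\max F(\nu)$, where $\nu$ ranges over all $f$-invariant probability measures with $\nu(H)=0$. The only maximiser is $\nu_H$.
\item[(b)] Suppose that $\sum_{a\in A}p[a]^s<\infty$ for some $s<1$. Then $\log\lambda_H=\max\big(h_{\hat\nu}(T)+\hat\nu(\Phi)\big)$, where $\hat\nu$ ranges over the $T$-invariant probability measures with $\hat\nu(\pi^{-1}H)=0$ and $\hat\nu(I)<\infty$. Every maximiser projects to $\nu_H$.
\end{itemize}
\end{theorem}

The competitors in (a) need not lift to the tower. In contrast with \cite{DWY12}, they may also concentrate near the boundary of the hole in any way.

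\subsection{Placement of the hole}

The next theorem supplies regular holes. The \emph{size} of a regular $C^2$ arc $\gamma$ in a surface is $\|\gamma\|=\int_\gamma\sqrt{1+k_g^2}\,ds$, where $k_g$ is the geodesic curvature. Thus small circles have bounded size. We write $N_r(\gamma)$ for the open $r$-neighbourhood of $\gamma$.

\begin{theorem}\label{thm:place}
Suppose that $(f,\mu)$ has an exponential tower, $f$ is Lipschitz and $\mu$ has no atoms. There are $\alpha\in(0,1]$ and $K\ge1$ such that the following hold.
\begin{itemize}
\item[(a)] For every $z\in M$ and $s\le1$ we have $\mu(B(z,s))\le Ks^\alpha$. The radii $\ve<s$ for which $B(z,\ve)$ is not $(\alpha,K)$-regular form a set of Lebesgue measure at most $Ks^{1+\alpha}$.
\item[(b)] If $M$ is an interval or a circle, every union of $k$ intervals is $(\alpha,kK)$-regular.
\item[(c)] If $(f,\mu)$ is a surface system, then $\mu(N_r(\gamma))\le K(1+\|\gamma\|)r^\alpha$ for every regular $C^2$ arc $\gamma$ and every $r>0$. Hence every hole whose boundary is covered by $k$ arcs of size at most $k$ is $(\alpha,2k^2K)$-regular.
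\end{itemize}
\end{theorem}

So in every dimension Theorem~\ref{thm:main} applies to small balls with any centre and most radii. On intervals and for surface systems it applies to all balls of radius less than some $\ve_0$, and $\ve_0$ does not depend on the centre.

\subsection{H\'enon maps and measures of maximal entropy}

\begin{theorem}\label{thm:surface}
Let $(f,\mu)$ be a surface system. For all $\alpha,K$, the number $\delta$ in Theorem~\ref{thm:main} can be chosen so that $h_{\nu_H}(f)>0$ and
\[
\log\lambda_H=h_{\nu_H}(f)+\nu_H(\vf)>h_\nu(f)+\nu(\vf)
\]
for every ergodic measure $\nu\ne\nu_H$ on $\supp\mu$ with $h_\nu(f)>0$ and $\nu(H)=0$.
\end{theorem}

Consider the H\'enon map $f(x,y)=(1-ax^2+y,bx)$, with $(a,b)$ in the positive measure set of Benedicks--Carleson parameters \cite{BC91} treated in \cite{BY93,BY00}. It has a mixing SRB measure $\mu$ whose support is the attractor \cite{BY93}, and $\mu$ is given by a Young horseshoe with exponential return times \cite{BY00}.

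\begin{corollary}\label{cor:henon}
For these H\'enon maps there is $\delta>0$ such that the conclusions of Theorems~\ref{thm:main} and~\ref{thm:var} hold for every convex Borel set $H\subset\R^2$ with $\mu(H)\le\delta$. These include all sufficiently small discs and all sufficiently thin strips. The escape rate equals
\[
\lambda^u(\nu_H)-h_{\nu_H}(f),
\]
and $\nu_H$ is the only minimiser of $\lambda^u(\nu)-h_\nu(f)$ among the ergodic measures of positive entropy on the attractor that give no mass to $H$.
\end{corollary}

\begin{proof}
The restriction of $f$ to a large closed disc containing the attractor extends to a diffeomorphism of the sphere, so we have a surface system. We may replace $H$ by its intersection with that disc. For each $r\in(0,1)$, $\partial H$ then lies within distance $r$ of a smooth convex closed curve of bounded length and total curvature $2\pi$. By Theorem~\ref{thm:place}(c), all these holes are regular with the same constants, and small discs and thin strips have small measure. Now apply Theorems~\ref{thm:main}, \ref{thm:var} and~\ref{thm:surface}. The summability condition of Theorem~\ref{thm:var}(b) is checked in Section~\ref{ssec:formula}.
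\end{proof}

\begin{corollary}\label{cor:mme}
Let $f$ be a topologically mixing $C^\infty$ diffeomorphism of a closed surface with $\htop(f)>0$, and let $\mu$ be its measure of maximal entropy. For each $k$ there is $\delta>0$ with the following property. Let $H$ be an open set with $\mu(H)\le\delta$ whose boundary is covered by $k$ arcs of size at most $k$. Then the conclusions of Theorem~\ref{thm:main} hold. The survivor set $\Omega_H=\bigcap_{n\in\Z}f^n(M\sm H)$ has $\nu_H$ as its unique measure of maximal entropy, and the escape rate is $\htop(f)-\htop(f|_{\Omega_H})$.
\end{corollary}

\begin{proof}
By \cite[Main Theorem and Theorems 1 and 2]{BCS22}, $\mu$ is unique and mixing, and its support carries every ergodic measure of positive entropy. Apply Theorems~\ref{thm:place}(c) and~\ref{thm:surface}, and the variational principle for the compact set $\Omega_H$.
\end{proof}

\begin{remark}
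Our initial distributions have densities with respect to $\mu$. We make no claim about Lebesgue measure on the basin of an attractor, or about large holes. For multimodal maps, \cite{DT21} also proves $L^1$ convergence of the densities and computes zero-hole limits, which we do not discuss.
\end{remark}

\section{Construction of an independent extension and preliminary results}\label{sec:coding}

Fix an exponential tower and the numbers $\alpha,K$. Until the end of Section~\ref{sec:var}, constants may depend on these but not on the hole.

Let $N=\gcd\{R(a):a\in A\}$, and let $m$ be the normalised restriction of $\mu_\Delta$ to the levels $\ell$ divisible by $N$. Then $m$ is $T^N$-invariant and $T^i_*m\le N\mu_\Delta$. Since $f^N$ is ergodic,
\begin{equation}\label{eq:proj}
\pi_*T^i_*m=\mu\qquad\text{for all }i\in\Z .
\end{equation}

\subsection{An algebra containing the indicator of the hole}

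We use a space of the type introduced by Haj\l asz \cite{Ha96}. Let $\varsigma=\alpha/2$. For a bounded Borel function $\psi:\Delta\to\mathbb C$ put
\[
\|\psi\|=\sup|\psi|+\inf_h\mu_\Delta(h),\qquad |\psi|_1=\mu_\Delta(|\psi|).
\]
The infimum is over Borel functions $h:\Delta\to[0,\infty]$ such that
\begin{equation}\label{eq:haj}
|\psi(y)-\psi(y')|\le d(y,y')^\varsigma\big(h(y)+h(y')\big)\qquad\text{for all }y\ne y'.
\end{equation}
Let $\B=\{\psi:\|\psi\|<\infty\}$. This space contains the Lipschitz functions, and $\|\psi\psi'\|\le\|\psi\|\|\psi'\|$.

\begin{lemma}\label{lem:cutoffs}
Let $H$ be $(\alpha,K)$-regular and $0<r<1$. The functions
\[
\chi_0=1_{M\sm H},\qquad \chi_r=\max\{r,\,1-d(\cdot,M\sm H)/r\},\qquad \zeta_r=\max\{0,\,1-\rho_H/r\}
\]
have norm at most $K_1:=1+C_0(1+K)$ in $\B$.
\end{lemma}

\begin{proof}
For $0\le t\le s$ with $s>0$ we have $\min\{s/r,1\}-\min\{t/r,1\}\le(s-t)/s$. It follows that each of the three functions satisfies, for $x\ne x'$ in $M$,
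\[
|\psi(x)-\psi(x')|\le\min\Big\{1,\frac{d(x,x')}{\min\{\rho_H(x),\rho_H(x')\}}\Big\}\le d(x,x')^\varsigma\big(\rho_H(x)^{-\varsigma}+\rho_H(x')^{-\varsigma}\big).
\]
By regularity, $\mu(\rho_H^{-\varsigma})\le1+K\int_1^\infty t^{-2}dt=1+K$. Now use (Y3).
\end{proof}

\subsection{Coding by independent variables}

For a sequence of independent random variables $(\xi_i)_{i\in\Z}$, let $\F_{i,r}$ be the $\sigma$-algebra generated by $\xi_{i-r},\dots,\xi_{i+r}$.

\begin{proposition}\label{prop:coding}
There are independent variables $(\xi_i)_{i\in\Z}$, a $\Delta$-valued function $Y$ of them with law $m$, and $\theta\in(0,1)$, such that for all $\psi\in\B$, $i\in\Z$ and integers $r\ge0$,
\[
\EE\big|\psi(T^iY)-\EE\big(\psi(T^iY)\mid\F_{i,r}\big)\big|\le C\|\psi\|\theta^r .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: cutting $p$ into independent words.} We follow \cite{CFF02}. Put $q_k=\exp(-C_0\beta^k)$, $g_{-1}=0$ and $g_0(a|x^-)=q_0\,p[a]$. For $k\ge1$ let $g_k(a|x^-)$ be the infimum of $p(a|y^-)$ over the pasts $y^-$ that share their last $k$ letters with $x^-$. By \eqref{eq:cond}, $g_k(a|x^-)$ increases to $p(a|x^-)$ and $\sum_ag_k(a|x^-)\ge q_k$.

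Divide $[0,1)$ into consecutive intervals of lengths $g_k(a|x^-)-g_{k-1}(a|x^-)$, ordered first by $k$ and then by $a$. Let $G(t,x^-)$ be the letter attached to the interval containing $t$. If $t$ is uniformly distributed, this letter has law $p(\cdot|x^-)$. If $t<q_k$, it depends only on $t$ and the last $k$ letters of $x^-$.

Let $(U_i)_{i\in\Z}$ be independent and uniform on $[0,1)$. Call $t\in\Z$ a cutting time if the event
\[
E_t=\{U_{t+k}<q_k\text{ for all }k\ge0\}
\]
occurs. Its probability is $q=\prod_kq_k>0$, so almost surely the cutting times are unbounded in both directions. From a cutting time on, the recursion $x_i=G(U_i,(x_j)_{j<i})$ does not use earlier letters. It therefore has a unique solution $x\in\Sigma$. This solution has law $p$. Indeed, starting the recursion at time $-n$ from an independent past drawn from $p$ gives a sequence with law $p$, and this sequence agrees with $x$ from the first cutting time after $-n$.

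Since $q_k$ is increasing, for $s<t$ we have $E_s\cap E_t=\{U_{s+k}<q_k\text{ for }0\le k<t-s\}\cap E_t$. So the event that $0$ and $t$ are consecutive cutting times has the form $D_t\cap E_t$, where $D_t$ depends only on $U_0,\dots,U_{t-1}$. On $D_t$ these variables determine $x_0\dots x_{t-1}$. Consequently, given $E_0$, the words between consecutive cutting times are independent, with common law
\[
\tilde p(w)=\PP\big(D_{|w|}\cap\{x_0\dots x_{|w|-1}=w\}\big).
\]
Each single letter has $\tilde p(a)=q_0p[a]>0$. Hence the values of $R(w)$ under $\tilde p$ have greatest common divisor $N$.

We claim that $R(w)$ has an exponential tail under $\tilde p$. We have $\PP(E_t|E_0)=\prod_{k<t}q_k=q+O(\beta^t)$. So the power series
\[
\sum_w\tilde p(w)z^{|w|}=1-\Big(\sum_{t\ge0}\PP(E_t|E_0)z^t\Big)^{-1}
\]
extends holomorphically across $z=1$. By Pringsheim's theorem its radius of convergence exceeds $1$, so $|w|$ has an exponential tail. Also,
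\[
\tilde p(R(w)>n)\le\tilde p(|w|>k)+q^{-1}p\big(R(x_0\dots x_{k-1})>n\big).
\]
By \eqref{eq:cond} and (Y2), $\int e^{cR(x_0\dots x_{k-1})}dp\le C^k$ for some $c>0$. Taking $k$ to be a small multiple of $n$ proves the claim.

Let $\tilde\Delta$ be the tower with roof $R$ over the Bernoulli shift $\tilde p^{\,\Z}$. Concatenation of words defines a $1$-Lipschitz semiconjugacy $\tilde\Delta\to\Delta$ which preserves the level modulo $N$. By Kac's formula for returns to $E_0$, it sends the invariant probability measure of $\tilde\Delta$ to $\mu_\Delta$.

\emph{Step 2: one variable for each time.} Let $(\xi_i)_{i\in\Z}$ be independent words with law $\tilde p$. The path from $s\in N\Z$ is the sequence $s_0=s$, $s_{j+1}=s_j+R(\xi_{s_j})$. Until they meet, the paths from $s$ and $s-N$ read different variables, and so behave as independent renewal processes. After meeting they coincide.

The time they take to meet has an exponential tail. To see this, measure time in units of $N$. The residual lifetime chain is irreducible and aperiodic, and it is geometrically ergodic by Kendall's theorem \cite[Chapter 15]{MT93}. The same then holds for the product of two independent copies, whose hitting times therefore have exponential tails. Summing over consecutive starting points, we find that with probability at least $1-Ce^{-cn}$ all paths starting at or before $s$ coincide from time $s+n$ on.

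Hence, as $s\to-\infty$, the paths converge almost surely to a bi-infinite path. The words along it and the position of time $0$ define a point of $\tilde\Delta$. By the renewal theorem, its law is the invariant measure conditioned on the levels divisible by $N$. Its image $Y\in\Delta$ therefore has law $m$.

Let $Y'$ be obtained in the same way after resampling the $\xi_j$ with $|j-i|>r$. We may assume $r\ge4N$. Outside an event of probability $Ce^{-cr}$, both limiting paths agree on $[i-r/2,i+r]$ with the path from the first multiple of $N$ in $[i-r,i]$. By Chernoff's bound we may also assume that they have at least $\ve r$ points in each of $[i-r/2,i]$ and $[i,i+r]$, for a fixed small $\ve>0$. Then $d(T^iY,T^iY')\le\beta^{\ve r-1}$. Both points have law at most $N\mu_\Delta$, so \eqref{eq:haj} gives
\[
\EE|\psi(T^iY)-\psi(T^iY')|\le Ce^{-cr}\sup|\psi|+2N\beta^{\varsigma(\ve r-1)}\mu_\Delta(h).
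\]
Averaging over the resampled variables proves the proposition.
\end{proof}

\section{A cross-ratio estimate for survival probabilities}\label{sec:core}

This section is purely probabilistic. Let $(\xi_i)_{i\in\Z}$ be independent, and fix $B\ge1$ and $\theta\in(0,1)$. Given $\delta_0>0$, we call a sequence $\X=(X_i)_{i\in\Z}$ of complex random variables \emph{admissible} if all but finitely many $X_i$ are identically $1$ and, for all $i$ and $r$,
\[
|X_i|\le1+\delta_0,\qquad \EE|X_i-1|\le\delta_0,\qquad \EE\big|X_i-\EE(X_i\mid\F_{i,r})\big|\le B\theta^r .
\]
Put $Z(\X)=\EE\prod_iX_i$.

\begin{proposition}\label{prop:core}
There are $\delta_0,C>0$ and $\kappa,\vartheta\in(0,1)$, depending only on $B$ and $\theta$, such that the following hold for admissible sequences.
\begin{itemize}
\item[(a)] $Z(\X)\neq0$. If $\X$ and $\X'$ differ at only one index, then $e^{-4}\le|Z(\X')/Z(\X)|\le e^4$.
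\item[(b)] Let $s\le t$, and let $\X^{jk}$, $j,k\in\{0,1\}$, be four sequences such that $X_i^{jk}$ does not depend on $j$ when $i>s$, and does not depend on $k$ when $i<t$. Then
\[
\Big|\frac{Z(\X^{00})Z(\X^{11})}{Z(\X^{01})Z(\X^{10})}-1\Big|\le C\vartheta^{t-s}.
\]
\item[(c)] If $\X$ and $\X'$ differ only at $i$, then $|Z(\X')/Z(\X)-1|\le C(\EE|X_i-X_i'|)^\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: blocks.} Let $\ve=2^{-49}$. Choose an integer $L$ with $4LB\theta^L\le\ve^2$, and then $\delta_0$ with $4L\delta_0\le\ve$. Block $b$ is the set of integers in $[bL,(b+1)L)$. Taking products over the indices $i$ in block $b$, define
\[
W_b=\prod_iX_i,\qquad W_{b,0}=1,\qquad W_{b,k}=\prod_i\EE(X_i\mid\F_{i,kL})\quad(k\ge1).
\]
These variables are bounded by $2$, and $W_{b,k}$ is a function of the $\xi_i$ in blocks $b-k,\dots,b+k$. We have $\EE|W_b-W_{b,0}|\le2L\delta_0$, and $\EE|W_b-W_{b,k}|\le2LB\theta^{kL}$ for $k\ge1$. Therefore
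\[
\EE|W_{b,k}-W_{b,k-1}|\le\ve^k\qquad\text{for all }k\ge1.
\]

\emph{Step 2: random rounding.} Let $\eta_b$, $b\in\Z$, be uniform on the square $[0,1)^2\subset\mathbb C$, independent of each other and of everything else. Put $V_{b,k}=\lfloor W_{b,k}+\eta_b\rfloor$, where the real and imaginary parts are rounded down separately. Then $V_{b,0}=1$, $|V_{b,k}|\le4$, and the average of $V_{b,k}$ over $\eta_b$ is $W_{b,k}$.

For $k\ge1$, call the interval of blocks $[b-k,b+k]$ \emph{defective} if $V_{b,k}\ne V_{b,k-1}$. Two real numbers $x,x'$ are rounded differently with probability at most $|x-x'|$. Hence
\begin{equation}\label{eq:defect}
\PP\big([b-k,b+k]\text{ is defective}\big)\le2\ve^k\le(2\ve)^{(2k+1)/3}.
\end{equation}
For pairwise disjoint intervals these events are independent.

\emph{Step 3: a renewal equation.} For a finite interval of blocks $J=[b_0,b_1]$ define
\[
\Pi_J=\prod_{b\in J}V_{b,\min\{b-b_0,\,b_1-b\}},\qquad \Gamma_J=\sum(-1)^{l-1}\Pi_{J_1}\cdots\Pi_{J_l}.
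\]
The sum is over all partitions of $J$ into consecutive nonempty intervals $J_1,\dots,J_l$, $l\ge1$. Put $z_J=\EE\Pi_J$, $z_\emptyset=1$ and $u_J=\EE\Gamma_J$. These numbers depend only on the $X_i$ in the blocks of $J$. Averaging over the $\eta_b$ first, we see that $z_J\to Z(\X)$ as $J\uparrow\Z$.

Splitting off the first interval of each partition gives
\[
\Gamma_{[b_0,b_1]}=\Pi_{[b_0,b_1]}-\sum_{b_0<b\le b_1}\Pi_{[b_0,b-1]}\Gamma_{[b,b_1]}.
\]
Both $\Pi_J$ and $\Gamma_J$ are functions of the $\xi_i$ and $\eta_b$ belonging to $J$. So by independence,
\begin{equation}\label{eq:renewal}
z_{[b_0,b_1]}=\sum_{b=b_0}^{b_1}z_{[b_0,b-1]}\,u_{[b,b_1]} .
\end{equation}
We have $u_J=1$ when $|J|=1$, and we claim that
\begin{equation}\label{eq:u}
|u_J|\le8^{-|J|}\qquad\text{when }|J|\ge2 .
\end{equation}

Let $n=|J|$, so that $|\Gamma_J|\le8^n$. Suppose that two adjacent blocks $b,b+1\in J$ lie in no common defective interval contained in $J$. Adding a cut between them to a partition replaces some factors $V_{b',k_1}$ by $V_{b',k_2}$ with $k_2<k_1$. Each interval $[b'-k,b'+k]$ with $k_2<k\le k_1$ lies in $J$ and contains $b$ and $b+1$, so $V_{b',k_1}=V_{b',k_2}$. The extra cut thus changes only the sign of the term. The terms cancel in pairs, and $\Gamma_J=0$.

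Consequently, if $\Gamma_J\ne0$ then $J$ is a union of defective intervals. Taking every second interval of a minimal subcover, we obtain pairwise disjoint defective intervals of total length at least $n/2$. There are at most $4^n$ families of disjoint intervals in $J$. By \eqref{eq:defect}, $|u_J|\le8^n4^n(2\ve)^{n/6}=8^{-n}$, which is \eqref{eq:u}.

\emph{Step 4: ratios.} Fix $b_0$, and for $b\ge b_0$ let $r_b=z_{[b_0,b]}/z_{[b_0,b-1]}$. By \eqref{eq:renewal},
\begin{equation}\label{eq:ratio}
r_b=1+\sum_{l=2}^{b-b_0+1}u_{[b-l+1,b]}\prod_{j=1}^{l-1}r_{b-j}^{-1}.
\end{equation}
Since $\sum_{l\ge2}8^{-l}2^{l-1}<\frac12$, induction shows that $r_b$ is defined and $|r_b-1|\le\frac12$.

We claim that if $\X$ and $\X'$ agree on the $n\ge0$ blocks ending with $b$, then
\begin{equation}\label{eq:local}
|r_b-r_b'|\le2^{-n},\qquad\text{and hence}\qquad|\log r_b-\log r_b'|\le2^{1-n},
\end{equation}
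where $\log$ is the principal branch. Use induction on $b$ and compare the $l$th terms in \eqref{eq:ratio}. If $l\le n$ the coefficients $u$ agree, and the terms differ by at most
\[
8^{-l}\,2^l\sum_{j=1}^{l-1}2^{-(n-j)}\le2^{-l-n}.
\]
If $l>n$ they differ by at most $2\cdot8^{-l}2^{l-1}\le2^{-l-n}$. Summing over $l\ge2$ proves \eqref{eq:local}.

\emph{Step 5: conclusion.} We have $z_J=\exp\sum_{b\in J}\log r_b$. If $\X$ and $\X'$ differ only in block $b_*$, then $r_b=r_b'$ for $b<b_*$, and \eqref{eq:local} gives $\sum_b|\log r_b-\log r_b'|\le4$. Any admissible sequence is reached from the constant sequence $1$ by finitely many such changes. Letting $J\uparrow\Z$ proves (a).

For (b), let $b_s\le b_t$ be the blocks containing $s$ and $t$. The alternating sum $\sum_{j,k}(-1)^{j+k}\log r_b^{jk}$ vanishes for $b<b_t$, because $r_b^{jk}$ does not then depend on $k$. For $b\ge b_t$ its modulus is at most $4\cdot2^{-(b-b_s)}$, by \eqref{eq:local} applied to $\X^{0k}$ and $\X^{1k}$. Sum over $b$ and let $J\uparrow\Z$. This proves (b) with $\vartheta=2^{-1/L}$.

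For (c), let $\tau=\EE|X_i-X_i'|$, and replace the entries of both sequences outside $[i-n,i+n]$ by $1$. By (a) and two applications of (b), this changes $Z(\X')/Z(\X)$ by $O(\vartheta^n)$. For the truncated sequences, $|Z(\X')-Z(\X)|\le4^n\tau$ and $|Z(\X)|\ge e^{-8n-4}$. So the quantity to be estimated is at most $C(\vartheta^n+e^{10n}\tau)$ for every $n\ge0$. Optimising in $n$ proves (c).
\end{proof}

\section{Limiting distributions and proof of Theorem~\ref{thm:main}}\label{sec:limits}

Take $C$ and $\theta$ from Proposition~\ref{prop:coding}, with $C\ge1$, and apply Proposition~\ref{prop:core} with $B=4CK_1$. Call $\chi\in\B$ a \emph{weight} if $\|\chi\|\le4K_1$, $\sup|\chi|\le1+\delta_0$ and $N|\chi-1|_1\le\delta_0$. If weights $\chi^{(i)}$ are placed at finitely many times $i$, and the function $1$ at the others, then $X_i=\chi^{(i)}(T^iY)$ is admissible and
\[
Z(\X)=\int\prod_i\chi^{(i)}\circ T^i\,dm .
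\]
If the weights are lifted from $M$, then by \eqref{eq:proj} this integral is unchanged by a translation of time.

Fix $\delta,\ve_1>0$ so small that $\chi(1+\psi)(1+\psi')$ and $\chi e^\psi$ are weights whenever
\[
0\le\chi\le1,\quad\|\chi\|\le K_1,\quad|1-\chi|_1\le\delta,\quad\|\psi\|,\|\psi'\|\le\ve_1 .
\]
Let $H$ be $(\alpha,K)$-regular with $\mu(H)\le\delta$. By Lemma~\ref{lem:cutoffs} we may take $\chi=1$, or $\chi=\chi_r$ for any $0\le r<1$. Placing $\chi_0$ at the times $0,\dots,n$ gives $Z(\X)=Z_n:=\mu(M^n)$, so $Z_n\ge e^{-4(n+1)}$. For $n\ge0$ and $i\in\Z$ define
\[
m_n=m(\,\cdot\mid\pi^{-1}M^n),\qquad m_{n,i}=T^i_*m_n .
\]

\subsection{Uniform bounds on the conditioned measures}

\begin{lemma}\label{lem:apriori}
The family $\{m_{n,i}\}$ is tight. For all $n$, $i$, all $r>0$ and every union $E$ of elements of $\cP$,
\begin{equation}\label{eq:apriori}
m_{n,i}(\rho_H\le r)\le Cr^{\alpha\kappa},\qquad m_{n,i}(E)\le C\mu_\Delta(E)^\kappa .
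\end{equation}
The function $\chi_0$ is continuous almost everywhere for every weak limit of averages of the $m_{n,i}$.
\end{lemma}

\begin{proof}
Let $\psi\in\B$ be nonzero. Multiply the weight at time $i$ by $1+\ve_1\psi/\|\psi\|$. Proposition~\ref{prop:core}(c) gives
\[
|m_{n,i}(\psi)|\le C\|\psi\|^{1-\kappa}|\psi|_1^\kappa .
\]
For \eqref{eq:apriori}, take $\psi=2\zeta_{2r}$ (we may assume $r<\frac12$) and $\psi=1_E$.

The indicator of any set determined by $(\ell,x_{-k},\dots,x_k)$ has norm at most $1+\beta^{-k}$. So, given $\ve>0$, for each $k\ge1$ there is a finite set of values of this vector whose complement has measure at most $2^{-k}\ve$ for all $m_{n,i}$. The points that take one of these values for every $k$ form a compact set. This proves tightness.

The first bound in \eqref{eq:apriori} passes to weak limits for the open sets $\{\rho_H<r\}$, and $\chi_0$ is continuous wherever $\rho_H>0$. This proves the last claim.
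\end{proof}

\subsection{Proof of (a), (c) and (d)}

For $i,j\ge0$ let $\mu_{i,j}=\pi_*m_{i+j,i}=f^i_*\mu(\,\cdot\mid M^{i+j})$. This is the law of the present position, given survival for $i$ steps in the past and $j$ steps in the future.

We apply Proposition~\ref{prop:core}(b) to pairs of the following modifications: adding the weight $\chi_0$ one step before the first time; adding it one step after the last time; multiplying the weight at a given time by $1+c\psi$, where $c>0$ is a small constant. For $\psi,\psi'$ of Lipschitz norm at most $1$ we obtain
\begin{gather}
Z_{n+1}Z_{n-1}/Z_n^2=1+O(\vartheta^n),\label{eq:c1}\\
\mu_{i+1,j}(\psi)-\mu_{i,j}(\psi)=O(\vartheta^i),\qquad\mu_{i,j+1}(\psi)-\mu_{i,j}(\psi)=O(\vartheta^j),\label{eq:c2}\\
\mu(\psi\circ f^i\cdot\psi'\circ f^j\mid M^n)=\mu_{i,n-i}(\psi)\,\mu_{j,n-j}(\psi')+O(\vartheta^{j-i}),\quad0\le i\le j\le n.\label{eq:c3}
\end{gather}
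Here \eqref{eq:c1} uses the first two modifications, \eqref{eq:c2} uses one of them together with the third, and \eqref{eq:c3} uses the third twice.

The ratios $Z_{n+1}/Z_n$ lie in $[e^{-4},1]$. By \eqref{eq:c1} they converge to some $\lambda_H$ with error $O(\vartheta^n)$. Therefore
\begin{equation}\label{eq:Zn}
Z_n=c_H\lambda_H^n\big(1+O(\vartheta^n)\big),\qquad C^{-1}\le c_H\le C .
\end{equation}
If $\mu(H)>0$ then $Z_n\to0$ by ergodicity, so $\lambda_H<1$. By \eqref{eq:c2} and tightness, the weak limits
\[
e_H=\lim_{j\to\infty}\mu_{0,j},\qquad\mu_H=\lim_{i\to\infty}\mu_{i,0},\qquad\nu_H=\lim_{i,j\to\infty}\mu_{i,j}
\]
exist as probability measures. On $\psi$ the errors are $O(\vartheta^j)$, $O(\vartheta^i)$ and $O(\vartheta^i+\vartheta^j)$ respectively. This gives the first estimate in (c). Part (a) follows from \eqref{eq:Zn} and \eqref{eq:c3} with $i=0$ and $j=n$.

Let $\hat\nu_H$ be a weak limit point of
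\begin{equation}\label{eq:mbar}
\bar m_n=\frac1n\sum_{i=0}^{n-1}m_{n,i}.
\end{equation}
It is $T$-invariant, since $T$ is continuous, and it projects to $\nu_H$. So $\nu_H$ is $f$-invariant. Since $\bar m_n(\chi_0)=1$, Lemma~\ref{lem:apriori} gives $\nu_H(H)=0$. The lift of $\psi\cdot\psi'\circ f^k$ is continuous on $\Delta$. So we may average \eqref{eq:c3} over $i$, with $j=i+k$, and pass to the limit. This completes (c).

For (d), let $\tau=\mu(H\triangle H')$. The sets $M^n$ for the two holes differ by a set of measure at most $(n+1)\tau$, and each has measure at least $e^{-4(n+1)}$. So the values of $Z_{n+1}/Z_n$, $\mu_{n,0}(\psi)$ and $\mu_{n,n}(\psi)$ for the two holes differ by at most $C^{n+1}\tau$. Each is within $C\vartheta^n$ of its limit. Optimising in $n$ proves (d), after reducing $\kappa$.

\subsection{Proof of (b)}

The convergence of \eqref{eq:surviving} follows from (a). Let $\hat\mu$ be a weak limit point of $m_{n,n}$, so that $\pi_*\hat\mu=\mu_H$. We have
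\[
m_{n+1,n+1}=\frac{Z_n}{Z_{n+1}}\,\chi_0\cdot m_{n,n+1},\qquad m_{n,n+1}=T_*m_{n,n}.
\]
By Lemma~\ref{lem:apriori} we may pass to the limit along the subsequence. Projecting to $M$ gives $\lambda_H\mu_H=1_{M\sm H}\cdot f_*\mu_H$. Thus $\mu_H(H)=0$, and $\mu_H$ is conditionally invariant with eigenvalue $\lambda_H$.

It remains to prove $u$-absolute continuity. Fix $k\ge1$ and put $n_j=\lfloor j/(k+\sqrt j)\rfloor$. Let $G_k$ be the set of $y\in\Delta$ such that
\[
R(T^{-j}y)\le k+\sqrt j\quad\text{and}\quad\rho_H(\pi T^{-j}y)>C_0\beta^{k+n_j}\qquad\text{for all }j\ge0 .
\]
By \eqref{eq:apriori} and (Y2), uniformly in $n$,
\[
m_{n,n}(\Delta\sm G_k)\le C\sum_{j\ge0}\big(e^{-c(k+\sqrt j)}+e^{-c(k+n_j)}\big)\le Cke^{-ck}=:\tau_k .
\]

Let $y\in G_k$, and let $y'$ differ from $y$ only in letters of index greater than $k$. The orbit from $T^{-j}y$ to $y$ returns to level $0$ at least $n_j$ times, so $d(T^{-j}y,T^{-j}y')\le\beta^{k+n_j}$. Hence $\pi T^{-j}y$ and $\pi T^{-j}y'$ are either both in $H$ or both outside it.

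Now $m_{n,n}$ is the measure $T^n_*m$ conditioned on $S=\{y:\pi T^{-j}y\notin H\text{ for }0\le j\le n\}$. Moreover $\K_k$ is a conditional expectation operator for $T^n_*m$. The set $S'=\{\K_k1_S=1\}$ is contained in $S$ up to a null set, and we have just shown that it contains $G_k\cap S$. A bounded function $\psi$ has the same integral over $S'$ as $\K_k\psi$. So
\[
|m_{n,n}(\psi)-m_{n,n}(\K_k\psi)|\le2\tau_k\sup|\psi| .
\]
If $\psi$ is Lipschitz on $\Delta$, then $\K_k\psi$ is continuous by \eqref{eq:cond}, and the inequality passes to $\hat\mu$. Therefore the measures $\hat\mu\K_k=\int\K_k(y,\cdot)\,d\hat\mu(y)$ converge to $\hat\mu$ in total variation as $k\to\infty$. Since $\K_k(y,\cdot)\ll\K_0(y,\cdot)$ for every $y$, we conclude that $\hat\mu\ll\hat\mu\K_0$. Projecting to $M$ finishes the proof of Theorem~\ref{thm:main}.\qed

\section{The variational principle and proof of Theorem~\ref{thm:var}}\label{sec:var}

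\subsection{Free energy}

Let $\psi$ be a real Lipschitz function on $M$. By Jensen's inequality and Theorem~\ref{thm:main}(c),
\[
\log\int e^{S_n\psi}d\mu\ge\log Z_n+\mu(S_n\psi\mid M^n)=n\log\lambda_H+n\,\nu_H(\psi)+O(1).
\]
Hence $F(\nu_H)\ge\log\lambda_H$.

For the converse we use the classical link between differentiability of the pressure and uniqueness of equilibrium states. Assume $\|\psi\|\le1$. For $0\le r<1$ and complex $t$ with $|t|<\ve_1$, let
\[
Z_n(r,t)=\int\prod_{i=0}^n(\chi_re^{t\psi})\circ f^i\,d\mu .
\]
The function $\chi_re^{t\psi}$ is a weight. So, as for \eqref{eq:c1}, the ratios $Z_{n+1}(r,t)/Z_n(r,t)$ have modulus in $[e^{-4},e^4]$ and converge to a limit $\lambda(r,t)$, uniformly in $r$ and $t$.

This has two consequences. First, $\chi_r\to\chi_0$ almost everywhere as $r\to0$, so $\lambda(r,t)\to\lambda(0,t)$. Second, $\lambda(0,\cdot)$ is holomorphic, and the logarithmic derivatives of the ratios converge to its logarithmic derivative. Taking Ces\`aro means,
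\[
\frac{\partial_t\lambda(0,0)}{\lambda_H}=\lim_{n\to\infty}\frac1n\,\frac{\partial_tZ_n(0,0)}{Z_n}=\lim_{n\to\infty}\frac1n\,\mu(S_{n+1}\psi\mid M^n)=\nu_H(\psi).
\]

Let $\nu$ be invariant with $\nu(H)=0$. For $r>0$ the function $\log\chi_r$ is Lipschitz and vanishes outside $H$. So for real $t$,
\[
F(\nu)\le P(\log\chi_r+t\psi)-t\nu(\psi)=\log\lambda(r,t)-t\nu(\psi).
\]
Letting $r\to0$ gives
\[
F(\nu)\le\log\lambda_H+t\big(\nu_H(\psi)-\nu(\psi)\big)+O(t^2).
\]
Taking $t=0$ shows that $F(\nu)\le\log\lambda_H$. If equality holds, then small $t$ of both signs show that $\nu(\psi)=\nu_H(\psi)$. As $\psi$ was arbitrary, $\nu=\nu_H$. This proves Theorem~\ref{thm:var}(a).

\subsection{Entropy}

Write $\cP^n=\bigvee_{i=0}^{n-1}T^{-i}\cP$. By \eqref{eq:cond}, $|\Phi|\le I+C$ and
\begin{equation}\label{eq:gibbs}
S_n\Phi(y)-I(y)-C\le\log\mu_\Delta(\cP^n(y))\le S_n\Phi(y)+C .
\end{equation}
The term $I(y)$ accounts for the first letter, which $S_n\Phi$ omits when $y$ is not on level $0$.

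Let $\hat\nu$ be $T$-invariant with $\hat\nu(I)<\infty$, and let $\psi$ be a real Lipschitz function on $M$. By Jensen's inequality,
\[
\log\int e^{S_n\psi}d\mu\ge H_{\hat\nu}(\cP^n)+\int\Big(\log\mu_\Delta(\cP^n(y))+\inf_{\cP^n(y)}S_n\psi\Big)d\hat\nu(y).
\]
Let $o_k(y)$ be the oscillation of $\psi$ on the element of $\bigvee_{|i|\le k}T^{-i}\cP$ containing $y$. The integral of the infimum is at least $n\hat\nu(\psi)-n\hat\nu(o_k)-O(k)$, and $\hat\nu(o_k)\to0$ by dominated convergence. With \eqref{eq:gibbs} this gives $P(\psi)\ge h_{\hat\nu}(T)+\hat\nu(\Phi)+\hat\nu(\psi)$. Therefore
\[
h_{\hat\nu}(T)+\hat\nu(\Phi)\le F(\pi_*\hat\nu).
\]
In view of (a), it remains to show that the limit point $\hat\nu_H$ of \eqref{eq:mbar} satisfies
\begin{equation}\label{eq:goal}
\hat\nu_H(I)<\infty,\qquad h_{\hat\nu_H}(T)+\hat\nu_H(\Phi)\ge\log\lambda_H .
\end{equation}

The summability hypothesis, (Y2) and the Cauchy--Schwarz inequality give $\sum_aR(a)p[a]^{1-c}<\infty$ for some $c>0$. So $I$ has an exponential tail under $\mu_\Delta$. By \eqref{eq:apriori} it has uniformly exponential tails under all $m_{n,i}$, and hence under $\hat\nu_H$. Let $\cP_k$ be the finite clopen partition obtained from $\cP$ by merging the elements on which $I>k$. By Gibbs' inequality,
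\[
H_{m_{n,i}}(\cP\mid\cP_k)\le\int_{I>k}I\,dm_{n,i}\le Ce^{-ck}.
\]
Since $m_n\le NZ_n^{-1}\mu_\Delta$, the upper bound in \eqref{eq:gibbs} yields
\[
\log Z_n-n\,\bar m_n(\Phi)-C\le H_{m_n}(\cP^n)\le H_{m_n}(\cP_k^n)+Cne^{-ck}.
\]
Let $n\to\infty$ along the subsequence defining $\hat\nu_H$. Misiurewicz's argument \cite[proof of Theorem 8.6]{Wa82} gives $\limsup\frac1nH_{m_n}(\cP_k^n)\le h_{\hat\nu_H}(T)$. Since $\Phi$ is continuous and nonpositive, $\limsup\bar m_n(\Phi)\le\hat\nu_H(\Phi)$. Letting $k\to\infty$ proves \eqref{eq:goal}, and with it Theorem~\ref{thm:var}.\qed

\section{Non-concentration and proofs of Theorems~\ref{thm:place} and~\ref{thm:surface}}\label{sec:geom}

\subsection{Small sets}

The next lemma adapts an argument familiar from self-similar measures; compare \cite{FL09}.

\begin{lemma}\label{lem:frostman}
Under the hypotheses of Theorem~\ref{thm:place} there is $\alpha_0\in(0,1]$ such that, for every Borel set $E\subset M$ and every past $x^-$,
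\[
p(\pi_0\in E\mid x^-)\le C(\diam E)^{\alpha_0},\qquad\mu(E)\le C(\diam E)^{\alpha_0}.
\]
If $f$ has a Lipschitz inverse, the first bound also holds with $x^+$ in place of $x^-$.
\end{lemma}

\begin{proof}
Let $D\ge2$ be a Lipschitz constant for $f$. Suppose that $\pi_0(x)$ depended only on $x^-$. Replacing $x^+$ by a constant sequence, we would find that the forward orbit of every point of $\pi(\Delta)$ converges to one periodic orbit. By Poincar\'e recurrence $\mu$ would be atomic.

So there are $x,y$ with $x^-=y^-$ and $\pi_0x\ne\pi_0y$. For large $k$, the cylinders that fix their coordinates $-k,\dots,k$ have images at positive distance. Put $u=x_{-k}\dots x_k$ and $v=y_{-k}\dots y_k$. These two images are obtained from $\pi_0[u]$ and $\pi_0[v]$ by applying the same Lipschitz map $f^{R(x_{-k}\dots x_{-1})}$. Hence $r_0:=d(\pi_0[u],\pi_0[v])>0$.

By \eqref{eq:cond}, (Y2) and dominated convergence, we can choose $\alpha_0>0$ so small that
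\begin{equation}\label{eq:contract}
\sum_{|w|=|u|,\ w\ne w_*}p(w|x^-)D^{\alpha_0R(w)}\le1-e^{-C_0}p[w_*]+e^{C_0}\sum_{|w|=|u|}p[w]\big(D^{\alpha_0R(w)}-1\big)\le1
\end{equation}
for all $x^-$ and both $w_*\in\{u,v\}$. We also require that $\sum_aR(a)p[a]D^{\alpha_0R(a)}<\infty$.

Let $\omega(r)$ be the supremum of $p(\pi_0\in E\mid x^-)$ over all pasts and all $E$ of diameter at most $r$. We claim that $\omega(r)\le(r/r_0)^{\alpha_0}$. This is trivial for $r\ge r_0$. If $\diam E\le r<r_0$, then $E$ misses $\pi_0[w_*]$ for some $w_*\in\{u,v\}$. On $[w]$ we have $\pi_0\circ\sigma^{|w|}=f^{R(w)}\circ\pi_0$. Conditioning on the first $|u|$ letters therefore gives
\[
p(\pi_0\in E\mid x^-)\le\sum_{|w|=|u|,\ w\ne w_*}p(w|x^-)\,\omega(D^{R(w)}r).
\]
By \eqref{eq:contract}, the claim for $r\ge r_0D^{-n}$ implies the claim for $r\ge r_0D^{-n-1}$. This proves the first bound. When $f^{-1}$ is Lipschitz, reversing time proves the version with $x^+$.

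Finally, if $\pi(x,\ell)\in E$ then $\pi_0(\sigma x)\in f^{R(x_0)-\ell}E$. Conditioning on $(x_i)_{i\le0}$ gives
\[
\mu(E)\le C\sum_aR(a)\,p[a]\,\big(D^{R(a)}\diam E\big)^{\alpha_0}\le C(\diam E)^{\alpha_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:place}(a) and (b)]
Part (b) and the first claim of (a) are immediate from the lemma. Let $\alpha=\alpha_0/2$ and $H=B(z,\ve)$ with $\ve<s$. For $r<1$, the set $\{\rho_H\le r\}$ lies in the annulus $A(\ve,r)=\{x:|d(x,z)-\ve|\le r\}$. If $r\ge s$, the annulus has measure at most $Cr^{\alpha_0}$. If $r\le s$, Fubini's theorem gives
\[
\int_0^s\mu(A(\ve,r))\,d\ve\le Crs^{\alpha_0}.
\]
So the radii $\ve<s$ with $\mu(A(\ve,r))>r^\alpha$ form a set of measure at most $Cr^{1-\alpha}s^{2\alpha}$. Summing over $r=2^{-j}s$, $j\ge0$, we exclude a set of measure at most $Cs^{1+\alpha}$. The remaining balls are $(\alpha,K)$-regular for a fixed $K$.
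\end{proof}

\subsection{Neighbourhoods of curves}

A short and nearly straight arc cannot be close to both the stable and the unstable direction. We apply Lemma~\ref{lem:frostman} in a direction that crosses it.

\begin{proof}[Proof of Theorem~\ref{thm:place}(c)]
We use the tower of Section~\ref{ssec:surf}. Let $\eta>0$ be small, and first suppose that $\|\gamma\|\le\eta$ and $r\le\eta$. In normal coordinates at an endpoint of $\gamma$, all its tangents are within $O(\eta)$ of one direction. So is every segment that joins two points of $N_r(\gamma)$ at distance more than $r/\eta$.

Let $E=\pi_0^{-1}N_r(\gamma)$, an open set. Let $E_1$ be the set of $x\in E$ such that $d(\pi_0x,\pi_0y)\le r/\eta$ for all $y\in E$ with $y^-=x^-$. Define $E_2$ in the same way using futures. Both sets are relatively closed in $E$. A point of $E$ lying in neither would give two geodesics issuing from $\pi_0x$ whose angle has sine $O(\eta)$. This contradicts (S1) once $\eta$ is small compared with $\theta_0$. Fix such an $\eta$, so that $E=E_1\cup E_2$.

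The points of $E_1$ with a given past project to a set of diameter at most $r/\eta$. So $p(E_1)\le Cr^{\alpha_0}$ by Lemma~\ref{lem:frostman}, and likewise for $E_2$. Such a bound is trivial when $r>\eta$. Cutting a general arc into pieces of size at most $\eta$, we obtain
\[
p\big(\pi_0\in N_r(\gamma)\big)\le C(1+\|\gamma\|)r^{\alpha_0}\qquad\text{for all $\gamma$ and all $r>0$.}
\]

The size of $\gamma$ is the length of its lift to the unit tangent bundle, on which $f^{-1}$ induces a diffeomorphism. So there is $D\ge1$ with $\|f^{-\ell}\gamma\|\le D^\ell\|\gamma\|$ and $f^{-\ell}N_r(\gamma)\subset N_{D^\ell r}(f^{-\ell}\gamma)$ for all $\ell\ge0$. Summing over the levels of the tower,
\[
\mu(N_r(\gamma))\le C\sum_{\ell\ge0}\min\big\{\beta^\ell,\,(1+\|\gamma\|)D^{2\ell}r^{\alpha_0}\big\}\le C(1+\|\gamma\|)\,r^{t\alpha_0}\sum_{\ell\ge0}\big(\beta^{1-t}D^{2t}\big)^\ell
\]
for every $t\in(0,1)$. The last series converges when $t$ is small.
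\end{proof}

\subsection{The escape rate formula on surfaces}\label{ssec:formula}

\begin{lemma}\label{lem:compare}
Let $(f,\mu)$ be a surface system, and let $\nu$ be an ergodic measure on $\supp\mu$ with $h_\nu(f)>0$. Then $h_\nu(f)+\nu(\vf)\le F(\nu)$.
\end{lemma}

\begin{proof}
By \cite[Theorems 1(1) and 2(2)]{BCS22}, $\supp\mu$ lies in a homoclinic class, and all ergodic measures of positive entropy on that class are homoclinically related. So \cite[Theorem 3.5]{BCS22} applies to $\mu$ and $\nu$ together. It gives an irreducible countable Markov shift and a H\"older semiconjugacy $\bar\pi$ to $f$ with these properties: $\mu$ and $\nu$ have ergodic lifts $\bar\mu$ and $\bar\nu$; every ergodic measure projects to a hyperbolic measure with the same entropy; and $\bar\vf=\vf\circ\bar\pi$ is bounded and H\"older.

Every ergodic measure on the shift satisfies $h+\int\bar\vf\le0$, with equality for $\bar\mu$. In case (SRB) this is Ruelle's inequality together with the entropy formula, and in case (MME) it is clear. So $\bar\mu$ is an equilibrium state for $\bar\vf$, with pressure zero.

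By \cite{BS03} (see \cite{Sa11} for the reduction to one-sided shifts), such an equilibrium state is a conformal measure multiplied by a positive density of bounded distortion. Hence, for a fixed vertex $v$, there is $c>0$ such that $\bar\mu[z_0\dots z_n]\ge c\,e^{S_n\bar\vf(z)}$ whenever $z_0=z_n=v$. For a real Lipschitz function $\psi$ on $M$ it follows that
\[
\int e^{S_n\psi}d\mu\ge c'\sum_{\sigma^nz=z,\ z_0=v}e^{S_n(\bar\vf+\psi\circ\bar\pi)(z)},
\]
where $c'>0$ does not depend on $n$. The upper exponential growth rate of the sum is the Gurevich pressure of $\bar\vf+\psi\circ\bar\pi$. By the variational principle for countable Markov shifts \cite{Sa99,BS03}, it is at least $h_\nu(f)+\nu(\vf)+\nu(\psi)$. Taking the infimum over $\psi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By (S3), $p[a]\ge ce^{-CR(a)}$. With (Y2) this gives $\sum_ap[a]^s<\infty$ for some $s<1$. So Theorem~\ref{thm:var}(b), \eqref{eq:goal} and (S2) give
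\[
\log\lambda_H=h_{\nu_H}(f)+\hat\nu_H(\Phi).
\]

Since there are at least two letters, \eqref{eq:cond} shows that $\Phi\le-c$ on level $0$. By \eqref{eq:apriori} there is $k$, independent of $H$, with $\hat\nu_H(R\le k)\ge\frac12$. By invariance, level $0$ then has measure at least $1/(2k)$. Hence $h_{\nu_H}(f)\ge\log\lambda_H+c/(2k)$. By Theorem~\ref{thm:main}(d) this is positive once $\delta$ is small enough.

Next we show that $\hat\nu_H(\Phi)=\nu_H(\vf)$. Apply (S3), \eqref{eq:cond} and the ergodic theorem along the returns to level $0$. In case (MME) the identity follows at once. In case (SRB), $-\lim\frac1nS_n\Phi$ is almost everywhere the forward Lyapunov exponent of the tangent to the unstable disc, and it is positive. The measure $\nu_H$ is ergodic with positive entropy, so its only positive exponent is $\lambda^u(\nu_H)$. This proves the identity, and so $\log\lambda_H=h_{\nu_H}(f)+\nu_H(\vf)$.

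Finally, if $\nu\ne\nu_H$ is as in the statement, then Lemma~\ref{lem:compare} and Theorem~\ref{thm:var}(a) give $h_\nu(f)+\nu(\vf)\le F(\nu)<\log\lambda_H$.
\end{proof}

\begin{thebibliography}{CDKM20}

\bibitem[BC91]{BC91} M. Benedicks and L. Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. 133 (1991).

\bibitem[BY93]{BY93} M. Benedicks and L.-S. Young, \emph{Sinai--Bowen--Ruelle measures for certain H\'enon maps}, Invent. Math. 112 (1993).

\bibitem[BY00]{BY00} M. Benedicks and L.-S. Young, \emph{Markov extensions and decay of correlations for certain H\'enon maps}, Ast\'erisque 261 (2000), 13--56.

\bibitem[BO18]{BO18} S. Ben Ovadia, \emph{Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms of compact smooth manifolds}, J. Mod. Dyn. 13 (2018).

\bibitem[BDM10]{BDM10} H. Bruin, M. Demers and I. Melbourne, \emph{Existence and convergence properties of physical measures for certain dynamical systems with holes}, Ergodic Theory Dynam. Systems 30 (2010).

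\bibitem[BCS22]{BCS22} J. Buzzi, S. Crovisier and O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. 195 (2022).

\bibitem[BCS25]{BCS25} J. Buzzi, S. Crovisier and O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

\bibitem[BS03]{BS03} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[Ch99]{Ch99} N. Chernov, \emph{Decay of correlations and dispersing billiards}, J. Stat. Phys. 94 (1999).

\bibitem[CMT98]{CMT98} N. Chernov, R. Markarian and S. Troubetzkoy, \emph{Conditionally invariant measures for Anosov maps with small holes}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem[CFF02]{CFF02} F. Comets, R. Fern\'andez and P. A. Ferrari, \emph{Processes with long memory: regenerative construction and perfect simulation}, Ann. Appl. Probab. 12 (2002).

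\bibitem[CDKM20]{CDKM20} C. Cuny, J. Dedecker, A. Korepanov and F. Merlev\`ede, \emph{Rates in almost sure invariance principle for slowly mixing dynamical systems}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem[DL26]{DL26} L. D'Alimonte and P. Lammers, \emph{Free energy analyticity of the disordered XY model and Debye screening in the 2D Coulomb gas}, arXiv:2603.28734.

\bibitem[DT21]{DT21} M. F. Demers and M. Todd, \emph{Asymptotic escape rates and limiting distributions for multimodal maps}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1905.05457.

\bibitem[DW12]{DW12} M. F. Demers and P. Wright, \emph{Behaviour of the escape rate function in hyperbolic dynamical systems}, Nonlinearity 25 (2012), 2133--2150.

\bibitem[DWY10]{DWY10} M. F. Demers, P. Wright and L.-S. Young, \emph{Escape rates and physically relevant measures for billiards with small holes}, Comm. Math. Phys. 294 (2010).

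\bibitem[DWY12]{DWY12} M. F. Demers, P. Wright and L.-S. Young, \emph{Entropy, Lyapunov exponents and escape rates in open systems}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[DY06]{DY06} M. F. Demers and L.-S. Young, \emph{Escape rates and conditionally invariant measures}, Nonlinearity 19 (2006), 377--397.

\bibitem[ER85]{ER85} J.-P. Eckmann and D. Ruelle, \emph{Ergodic theory of chaos and strange attractors}, Rev. Modern Phys. 57 (1985).

\bibitem[FL09]{FL09} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. 92 (2009).

\bibitem[Ha96]{Ha96} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996).

\bibitem[KG85]{KG85} H. Kantz and P. Grassberger, \emph{Repellers, semi-attractors, and long-lived chaotic transients}, Phys. D 17 (1985).

\bibitem[Ko18]{Ko18} A. Korepanov, \emph{Rates in almost sure invariance principle for dynamical systems with some hyperbolicity}, Comm. Math. Phys. 363 (2018).

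\bibitem[LM03]{LM03} C. Liverani and V. Maume-Deschamps, \emph{Lasota--Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set}, Ann. Inst. H. Poincar\'e Probab. Statist. 39 (2003).

\bibitem[MT93]{MT93} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem[Ott20]{Ott20} S. Ott, \emph{Weak mixing and analyticity of the pressure in the Ising model}, Comm. Math. Phys. 377 (2020).

\bibitem[PY79]{PY79} G. Pianigiani and J. A. Yorke, \emph{Expanding maps on sets which are almost invariant: decay and chaos}, Trans. Amer. Math. Soc. 252 (1979).

\bibitem[PR07]{PR07} F. Przytycki and J. Rivera-Letelier, \emph{Statistical properties of topological Collet--Eckmann maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\bibitem[Sa99]{Sa99} O. Sarig, \emph{Thermodynamic formalism for countable Markov shifts}, Ergodic Theory Dynam. Systems 19 (1999).

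\bibitem[Sa11]{Sa11} O. Sarig, \emph{Bernoulli equilibrium states for surface diffeomorphisms}, J. Mod. Dyn. 5 (2011).

\bibitem[Sa13]{Sa13} O. Sarig, \emph{Symbolic dynamics for surface diffeomorphisms with positive entropy}, J. Amer. Math. Soc. 26 (2013).

\bibitem[Wa82]{Wa82} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem[Yo98]{Yo98} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. 147 (1998).

\end{thebibliography}

\end{document}
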